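\documentclass[11pt]{article}
\usepackage{times}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP/poly}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\linspan}{\mathop{\mathrm{span}}}
\newcommand{\dODP}{\textnormal{\textsc{-Ortho-Dim}}}
\newcommand{\NAE}{\textnormal{\textsc{-NAE-SAT}}}
\newcommand{\qCol}{\textnormal{\textsc{-Coloring}}}

\begin{document}

\title{{\bf Kernelization for Orthogonality Dimension by Parity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
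The $d\dODP_\R$ problem asks whether the vertices of a graph can be labeled by nonzero vectors of $\R^d$ so that the ends of each edge have orthogonal labels. Haviv and Rabinovich showed that for $d \geq 3$, with the size $k$ of a vertex cover as the parameter, the problem has a kernel with $O(k^{d-1})$ vertices and $O(k^{d-1} \log k)$ bits, and that the exponent is optimal unless $\NP \subseteq \coNPpoly$. We give short proofs of both bounds. The kernel is computed by one Gaussian elimination on an inclusion matrix modulo $2$, and it is justified by the parity count behind Sperner's lemma. The same output graph is correct over every field. The lower bound is a direct reduction from not-all-equal satisfiability.
\end{abstract}

\section{Introduction}

Let $\Fset$ be a field, and equip $\Fset^d$ with the bilinear form $\langle x,y \rangle = \sum_{i=1}^d x_i y_i$. Suppose that each vertex $v$ of a graph $G$ is labeled by a vector $u_v \in \Fset^d$, so that $\langle u_v,u_v \rangle \neq 0$ for all vertices $v$ and $\langle u_v,u_w \rangle = 0$ for all edges $\{v,w\}$. Such a labeling is a \emph{$d$-dimensional orthogonal representation} of $G$ over $\Fset$. The least $d$ for which one exists is the \emph{orthogonality dimension} $\od_\Fset(G)$. These representations go back to Lov\'asz's work on the Shannon capacity~\cite{Lovasz79}. Deciding whether $\od_\Fset(G) \leq d$ is the $d\dODP_\Fset$ problem, which Peeters~\cite{Peeters96} proved to be $\NP$-hard for all fields and all $d \geq 3$.

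We ask how far an instance can be shrunk in polynomial time when it comes with a vertex cover of size $k$. This question was first studied for $q\qCol$ with $q \geq 3$. Jansen and Kratsch~\cite{JansenK13} gave a kernel with $O(k^q)$ vertices. Jansen and Pieterse~\cite{JansenP19color} reduced this to $O(k^{q-1})$ by writing the constraints as polynomials of degree $q-1$ and keeping only a basis of them, following their method from~\cite{JansenP19sparse}. The two papers also show that the exponent $q-1$ is optimal unless $\NP \subseteq \coNPpoly$.

Haviv and Rabinovich~\cite{HavivR24} proved the corresponding bounds for $d\dODP_\R$. Their kernel expresses linear dependence by determinants, which have degree $d$. To reach degree $d-1$, they show by a probabilistic argument that a representation can be rotated and scaled so that all its vectors have first entry $1$. For general fields they obtained $O(k^d)$ vertices. Berkman and Haviv~\cite{BerkmanH25} later reached $O(k^{d-1})$ for finite fields, by carrying out the normalization in an extension field. The lower bound in~\cite{HavivR24} holds over all fields. It starts from the lower bound for coloring and attaches copies of the complement of a $2d$-cycle to the vertices of the cover.

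\subsection{Our Contribution}

We give simpler proofs of the two bounds of~\cite{HavivR24} described in the abstract. The case $\Fset=\R$ of the following statement is their upper bound.

\begin{theorem}\label{thm:upper}
Let $d \geq 3$ and let $\Fset$ be any field. Parameterized by the size $k$ of a given vertex cover, $d\dODP_\Fset$ has a kernel with $O(k^{d-1})$ vertices and bit-size $O(k^{d-1} \log k)$. The kernelization algorithm does not depend on $\Fset$.
\end{theorem}

A vertex outside the cover forbids any $d$ of its neighbors from receiving a basis of $\Fset^d$. We record each such $d$-set by the $0/1$ vector that lists its subsets of size $d-1$, and we keep a maximal family of these vectors that is linearly independent modulo $2$. If a discarded set receives a basis, we use that basis to color the cover with $d$ colors, and a parity count finds a kept set that also receives a basis. The proof needs no determinants, polynomials, normalization, or field extensions, and the algorithm never computes in $\Fset$.

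The ingredients are known. The parity statement, Lemma~\ref{lemma:parity}, is a special case of the matroid version of Sperner's lemma due to Lov\'asz~\cite{Lovasz80} and Lindstr\"om~\cite{Lindstrom81}. We include its standard proof by a flag of subspaces. For colorings, the quantity counted there is the value of the polynomial in~\cite{JansenP19color}. Replacing the vertices outside the cover by small subsets of their neighborhoods follows~\cite{JansenK13,HavivR24}, and keeping a basis of the constraints follows~\cite{JansenP17,JansenP19sparse}. Our contribution is to observe that the sparsification modulo $2$ used for colorings is already valid for vectors over any field.

The second statement is the lower bound of~\cite{HavivR24}.

\begin{theorem}\label{thm:lower}
Let $d \geq 3$, let $\Fset$ be any field, and let $\eps>0$. If $d\dODP_\Fset$, parameterized by the size $k$ of a given vertex cover, has a compression (in particular, a kernel) of bit-size $O(k^{d-1-\eps})$, then $\NP \subseteq \coNPpoly$.
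\end{theorem}

Here we use, up to minor details, the graph by which Jansen and Kratsch~\cite{JansenK13} reduce not-all-equal satisfiability to coloring. One inner product computation shows that this reduction is already sound for orthogonal representations. Thus the second reduction, from coloring to orthogonality dimension, can be dropped together with its gadgets. The only result we use without proof is the standard lower bound for not-all-equal satisfiability (Theorem~\ref{thm:NAE}), and it is needed only for Theorem~\ref{thm:lower}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes terminology. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:kernel} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. These two sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orthogonality Dimension}

We write $[d]=\{1,\ldots,d\}$, and $e_1,\ldots,e_d$ for the standard basis of $\Fset^d$. In a graph $G$, the neighborhood of a vertex $v$ is $N_G(v)$, and the subgraph induced by a set $X$ is $G[X]$. Padding with zeros shows that $\od_\Fset(G) \leq d$ exactly when $G$ has a $d$-dimensional orthogonal representation over $\Fset$.

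\begin{claim}\label{claim:basic}
In a $d$-dimensional orthogonal representation over $\Fset$, the following hold.
\begin{enumerate}
\item\label{itm:nbr} The vectors of the neighbors of a vertex do not span $\Fset^d$.
\item\label{itm:clique} The vectors $f_1,\ldots,f_d$ of a clique of size $d$ form a basis. A vector orthogonal to $f_j$ has coefficient $0$ on $f_j$ in this basis.
\end{enumerate}
\end{claim}

\begin{proof}
A vector orthogonal to a spanning set is orthogonal to itself, which gives Item~\ref{itm:nbr}. Both parts of Item~\ref{itm:clique} follow from $\langle \sum_i \alpha_i f_i, f_j \rangle = \alpha_j \langle f_j,f_j \rangle$ and $\langle f_j,f_j \rangle \neq 0$.
\end{proof}

\subsection{Parameterized Complexity}

Throughout, $d$ is a constant. An instance of the parameterized $d\dODP_\Fset$ problem is a pair $(G,X)$, where $X$ is a vertex cover of $G$, and its parameter is $k=|X|$. A \emph{compression} of bit-size $h(k)$ is a polynomial-time algorithm that maps each instance with parameter $k$ to an equivalent instance of some fixed problem, written with at most $h(k)$ bits. It is a \emph{kernel} if the target is the original problem.

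\section{Kernelization for \texorpdfstring{$d\dODP_\Fset$}{d-Ortho-Dim} Parameterized by Vertex Cover}\label{sec:kernel}

Let $X$ be a finite set. For a $d$-subset $S$ of $X$, define a vector $\partial S$ over $\Fset_2$ whose coordinates are indexed by the $(d-1)$-subsets of $X$: its entry at $D$ is $1$ if $D \subseteq S$, and $0$ otherwise. Given vectors $(u_x)_{x \in X}$ in $\Fset^d$, we call $S$ \emph{spanning} if the vectors $u_x$ with $x \in S$ span $\Fset^d$.

\begin{lemma}[cf.~\cite{Lovasz80,Lindstrom81}]\label{lemma:parity}
Let $(u_x)_{x \in X}$ be nonzero vectors in $\Fset^d$, and let $S,B_1,\ldots,B_m$ be $d$-subsets of $X$ such that
\begin{equation}\label{eq:sum}
\partial S = \partial B_1 + \cdots + \partial B_m .
\end{equation}
If $S$ is spanning, then so is some $B_j$.
\end{lemma}

\begin{proof}
Write $S=\{s_1,\ldots,s_d\}$ and $W_i = \linspan(u_{s_1},\ldots,u_{s_i})$, so that $\{0\} = W_0 \subsetneq W_1 \subsetneq \cdots \subsetneq W_d = \Fset^d$. Color each $x \in X$ by the unique $i \in [d]$ with $u_x \in W_i \setminus W_{i-1}$. Call a $d$-set \emph{rainbow} if it has all $d$ colors. The set $S$ is rainbow. Every rainbow set is spanning, since its vector of color $i$ lies outside $W_{i-1}$, which contains its vectors of smaller colors.

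Call a $(d-1)$-set a \emph{door} if its colors are $1,\ldots,d-1$. A rainbow set contains exactly one door. If any other $d$-set contains a door, then its remaining element repeats a color of that door, so it contains exactly two. Hence a $d$-set is rainbow if and only if it contains an odd number of doors.

Now add up the coordinates of~\eqref{eq:sum} that are indexed by doors. The left side gives $1$, so some $B_j$ contains an odd number of doors. This set is rainbow, and therefore spanning.
\end{proof}

The kernel follows directly from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G=(V,E)$ be a graph with a vertex cover $X$ of size $k$. Let $\calS$ consist of all sets of size at most $d$ that are contained in $N_G(v)$ for some $v \in V \setminus X$. These are subsets of $X$. The algorithm selects two subfamilies of $\calS$.
\begin{itemize}
\item The family $\calA$ consists of all members of size less than $d$.
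\item The family $\calB$ consists of members of size $d$, chosen by Gaussian elimination so that the vectors $\partial B$ with $B \in \calB$ form a basis of the $\Fset_2$-span of $\{\partial S : S \in \calS,\ |S|=d\}$.
\end{itemize}
It outputs $(G',X)$, where $G'$ is obtained from $G[X]$ by adding, for each $S \in \calA \cup \calB$, a vertex $v_S$ with neighborhood $S$.

This takes polynomial time, and $X$ is a vertex cover of $G'$. We have $|\calA| = O(k^{d-1})$, and $|\calB| \leq \binom{k}{d-1}$ because the vectors $\partial B$ have that many coordinates. There are at most $\binom{k}{2}$ edges inside $X$, and each added vertex has degree at most $d$. As $d \geq 3$, the graph $G'$ has $O(k^{d-1})$ vertices and edges, so its adjacency lists take $O(k^{d-1}\log k)$ bits.

Suppose that $G$ has a $d$-dimensional orthogonal representation over $\Fset$. Keep its vectors on $X$, and give each $v_S$ the vector of a vertex $v \in V \setminus X$ with $S \subseteq N_G(v)$. This is a representation of $G'$.

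Conversely, let $(u_v)$ be a $d$-dimensional orthogonal representation of $G'$ over $\Fset$. Each $B \in \calB$ is the neighborhood of $v_B$, so it is not spanning, by Claim~\ref{claim:basic}. By the choice of $\calB$ and Lemma~\ref{lemma:parity}, no $d$-set in $\calS$ is spanning. Keep the vectors on $X$, and consider any $v \in V \setminus X$. Choose $S \subseteq N_G(v)$ whose vectors form a basis of $\linspan\{u_x : x \in N_G(v)\}$. Then $S \in \calS$, and $|S|<d$ because otherwise $S$ would be spanning. Thus $S \in \calA$, and we give $v$ the vector of $v_S$. This vector is not self-orthogonal. It is orthogonal to the vectors of $S$, and hence to those of all of $N_G(v)$. Since $V \setminus X$ contains no edge, we have obtained a representation of $G$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section, indices from $[d]$ are read modulo $d$.

\subsection{Gadget Graph}

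Let $H$ be the graph formed by a clique $z_1,\ldots,z_d$ and a cycle $y_1,\ldots,y_d$, where $y_i$ is joined to $z_j$ exactly when $j \notin \{i,i+1\}$. For $d=3$, this is the triangular prism used by Peeters~\cite{Peeters96}. The next lemma says that the cycle stores one bit.

\begin{lemma}\label{lemma:gadget}
Let $d \geq 3$ and let $\Fset$ be a field.
\begin{enumerate}
\item\label{itm:exists} For each $t \in \{0,1\}$, assigning $e_i$ to $z_i$ and $e_{i+t}$ to $y_i$ for all $i$ gives an orthogonal representation of $H$ over $\Fset$.
\item\label{itm:forced} For each $d$-dimensional orthogonal representation $(u_v)$ of $H$ over $\Fset$, there is $t \in \{0,1\}$ such that, for all $i$, the vector $u_{y_i}$ is a nonzero multiple of $u_{z_{i+t}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Item~\ref{itm:exists}, adjacent vertices receive distinct standard basis vectors. For Item~\ref{itm:forced}, put $f_i = u_{z_i}$. By Claim~\ref{claim:basic}, we can write $u_{y_i} = a_i f_i + b_i f_{i+1}$. Since $d \geq 3$, the indices $i,i+1,i+2$ are distinct, so
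\[
0 = \langle u_{y_i}, u_{y_{i+1}} \rangle = b_i \, a_{i+1} \, \langle f_{i+1},f_{i+1} \rangle .
\]
Thus $b_i \neq 0$ forces $a_{i+1}=0$, and then $b_{i+1} \neq 0$ because $u_{y_{i+1}} \neq 0$. Going around the cycle, we see that either all the $b_i$ vanish or all the $a_i$ vanish. Take $t=0$ in the first case and $t=1$ in the second.
\end{proof}

\subsection{The Reduction}

An instance of $d\NAE$ is a list of clauses over $n$ Boolean variables. Each clause is a sequence of $d$ literals, with repetitions allowed, so shorter clauses can be padded. The question is whether some assignment gives every clause both a true and a false literal.

\begin{theorem}[\cite{JansenP17,ChenJP20}]\label{thm:NAE}
Let $d \geq 3$ and $\eps>0$. If $d\NAE$, parameterized by the number $n$ of variables, has a compression of bit-size $O(n^{d-1-\eps})$, then $\NP \subseteq \coNPpoly$.
\end{theorem}

For $d \geq 4$, this is~\cite[Theorem~6]{JansenP17}. It comes from the bound of Dell and van Melkebeek~\cite{DellM14} for satisfiability with $d-1$ literals per clause, by adding one common new variable to all clauses. The case $d=3$ follows from~\cite[Theorem~3.5]{ChenJP20}. The combined statement is recorded in~\cite{Haviv26}.

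\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given an instance of $d\NAE$ with $n$ variables, build a graph $G$ as follows.
\begin{itemize}
\item For each of the $2n$ literals $\ell$, take a copy of $H$ with cycle $y_{\ell,1},\ldots,y_{\ell,d}$. All copies share the same clique $z_1,\ldots,z_d$.
\item For each variable $x$, join $y_{x,1}$ to $y_{\overline{x},1}$.
\item For each clause $(\ell_1,\ldots,\ell_d)$, add a vertex adjacent to $y_{\ell_1,1},\ldots,y_{\ell_d,d}$.
\end{itemize}
The vertices other than the clause vertices form a vertex cover of size $k = d+2dn$. We show that the instance has a solution if and only if $\od_\Fset(G) \leq d$.

Let $t$ be a solution, with $t(\ell) \in \{0,1\}$ the value of the literal $\ell$. Assign $e_i$ to $z_i$ and $e_{i+t(\ell)}$ to $y_{\ell,i}$. By Lemma~\ref{lemma:gadget} and $t(x) \neq t(\overline{x})$, this respects all edges inside the cover. In a clause $(\ell_1,\ldots,\ell_d)$ both values occur, so there is an $i$ with $t(\ell_i)=1$ and $t(\ell_{i+1})=0$. Two of the $d$ neighbors of the clause vertex then receive the same vector $e_{i+1}$. Hence some standard basis vector is missing from its neighborhood, and we assign that vector to the clause vertex.

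Conversely, take a $d$-dimensional orthogonal representation $(u_v)$ of $G$ over $\Fset$. Lemma~\ref{lemma:gadget} gives a bit $t(\ell)$ for each literal $\ell$, such that $u_{y_{\ell,i}}$ is a nonzero multiple of $u_{z_{i+t(\ell)}}$ for all $i$. Two nonzero multiples of a non-self-orthogonal vector are not orthogonal, so the edge between $y_{x,1}$ and $y_{\overline{x},1}$ gives $t(x) \neq t(\overline{x})$. Thus $t$ is a truth assignment. If it were constant on some clause, the neighbors of that clause vertex would carry nonzero multiples of all of $u_{z_1},\ldots,u_{z_d}$. These span $\Fset^d$, contrary to Claim~\ref{claim:basic}. So $t$ is a solution.

The construction takes polynomial time, and $k=\Theta(n)$. Following it by a compression of bit-size $O(k^{d-1-\eps})$ for $d\dODP_\Fset$ therefore compresses $d\NAE$ to $O(n^{d-1-\eps})$ bits. Theorem~\ref{thm:NAE} then gives $\NP \subseteq \coNPpoly$.
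\end{proof}

\end{document}
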